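\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}

\title{Convex phase retrieval from fewer than $4M-4$ measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
PhaseLift reconstructs a signal from intensity measurements by minimizing a trace over positive semidefinite matrices. We ask how few measurements allow it to recover every signal in $\C^M$. For each $M\geq2$, we construct such an ensemble of size $4M-3-\alpha(M-1)$, where $\alpha$ counts binary ones. This is below $4M-4$ unless $M-1$ is a power of two. With one more vector, positivity alone determines the signal. Both sizes are the smallest possible when $M=4$, and when $M$ is odd with $\alpha(M-1)\leq3$. The ensemble can be computed in polynomial time, and so can a reconstruction whose error is proportional to the noise, with constant $2^{O(M\log^3M)}$.
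\end{abstract}

\section{Introduction}

An ensemble $\Phi=\{\varphi_n\}_{n=1}^N\subseteq\C^M$ assigns to each signal $x\in\C^M$ the \textit{intensity measurements} $|\langle x,\varphi_n\rangle|^2$. These are the entries of $\A(xx^*)$, where $\A$ is the linear map on Hermitian matrices given by $\A(X):=\{\varphi_n^*X\varphi_n\}_{n=1}^N$. We call $\Phi$ \textit{injective} if $\A(xx^*)$ always determines $xx^*$, and hence $x$ up to a global phase. One would like an ensemble that is small and injective, and that also admits an efficient, noise-tolerant reconstruction.

The standard convex method of reconstruction is \textit{PhaseLift}~\cite{CSV}:
\begin{equation}
\label{eq.PL}
\text{minimize }\Tr X\quad\text{subject to}\quad X\succeq0,\quad\A(X)=b.
\end{equation}
We call $\Phi$ \textit{PhaseLift-exact} if, for every $x$, the matrix $xx^*$ is the unique minimizer when $b=\A(xx^*)$. Random ensembles of size $O(M)$ have this property with high probability~\cite{CL}. It implies injectivity, but asks for more, since the competitors of $xx^*$ now have arbitrary rank. Write $\alpha(m)$ for the number of ones in the binary expansion of $m$. The literature on small ensembles gives the following:

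\begin{itemize}
\item Generic ensembles of size $4M-4$ are injective~\cite{CEHV}. Explicit ones were found by Bodmann and Hammen~\cite{BH1} and by Fickus, Mixon, Nelson and Wang~\cite{FMNW}, the latter with an algorithm for noiseless data.
\item The size $4M-4$ was conjectured to be minimal~\cite{BCMN}. This holds when $M-1$ is a power of two~\cite{CEHV}. In general, injectivity requires $N\geq4M-2-2\alpha(M-1)$~\cite{HMW}.
\item There are injective ensembles of size $4M-5$ for $M=4$~\cite{Vinzant} and $M=6$~\cite{Kim}, both certified by computer. The first is minimal~\cite{HK}.
\item An algorithm with explicit error bounds is available for $6M-3$ vectors~\cite{BH2}. Kech~\cite{Kech} gave $5M-6$ vectors from which PhaseLift recovers every signal; see~\cite{Chen} for the analogous result with general Hermitian observables.
\end{itemize}

In Section~2, we construct a PhaseLift-exact ensemble of size
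\[
N=4M-3-\alpha(M-1)
\]
in every dimension $M\geq2$. This strengthens the $4M-4$ theorem of~\cite{FMNW}: recovery is by a semidefinite program, it is stable uniformly over all signals, and it uses $\alpha(M-1)-1$ fewer measurements. All of this follows from one inequality (Theorem~\ref{thm.main}), namely that
\[
\|H\|\leq\kappa\big(\Tr H+3\|\A(H)\|_1\big)
\]
for every Hermitian $H$ with at most one negative eigenvalue.

The relevance of such matrices to convex recovery is known~\cite{Chen,Kech}. A saving of $\alpha(M-1)$ goes back to Milgram's bilinear maps~\cite{Milgram}, which motivated our halving scheme. Heinosaari, Mazzarella and Wolf~\cite{HMW} used those maps to separate rank-one matrices by general Hermitian observables. Their observables are not intensity measurements, and they do not address convex recovery.

Section~3 compares the construction with topological lower bounds. Our size is minimal, even among ensembles that are merely injective, whenever $M$ is odd and $\alpha(M-1)\leq3$. In the same dimensions, we show that removing the objective from~\eqref{eq.PL} costs exactly one more measurement. We do not determine the minimum in every dimension. Finally, Section~4 shows that design and recovery both take polynomial time in the bit model.

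\section{$4M-3-\alpha(M-1)$ intensity measurements for PhaseLift}

The construction has two stages. We first find $4M-3-\alpha(M-1)$ linear functionals on Hermitian matrices, together with an objective, for which convex recovery succeeds. We then imitate all of them by intensity measurements. Throughout, put
\[
d:=M-1,\qquad\ell:=\lfloor\log_2d\rfloor,\qquad d_j:=\lfloor d/2^j\rfloor.
\]
A binary digit $2^k$ of $d$ contributes $2^{k+1}-1$ to $\sum_jd_j$, and so
\begin{equation}
\label{eq.count}
(2d+1)+\sum_{j=0}^\ell d_j=4d+1-\alpha(d)=4M-3-\alpha(M-1).
\end{equation}

We write $\|\cdot\|$ for the Frobenius norm. The norm of a polynomial, with scalar or matrix coefficients, is the sum of the norms of its coefficients. For $b\geq0$, the notation $a\lesssim b$ means $a\leq M^{O(M)}b$, with an absolute constant in the exponent. We fix $K:=M^{cM}$, where $c$ is an absolute integer so large that $K$ exceeds the implied factor in each of the finitely many such estimates below. None of these factors depends on $K$.

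Call a Hermitian matrix $H$ \textit{nearly positive} if it has at most one negative eigenvalue, counted with multiplicity. Equivalently, $H$ is not negative definite on any two-dimensional subspace. Equivalently again, $H=X-xx^*$ for some $X\succeq0$ and some vector $x$. If $H$ is nearly positive, then so is $QHQ^*$ for every matrix $Q$.

Here is the observation that drives the construction. If a block diagonal matrix with two blocks is nearly positive, then one of the blocks is positive semidefinite. Suppose a measurement tells us that the blocks have equal trace. Then this common trace is nonnegative, and it can vanish only if one block vanishes. A single equation thus controls a block of any size.

To produce block diagonal matrices, we split polynomials repeatedly into even and odd parts. Start with the row $R_0(w):=(1,w,\ldots,w^d)$. Given $R_j$, define $R_j'$, $R_j''$ and $R_{j+1}$ by
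\begin{equation}
\label{eq.split}
R_j(w)=R_j'(w^2-2)+wR_j''(w^2-2),
\qquad
R_{j+1}:=\begin{bmatrix}R_j'\\R_j''\end{bmatrix}.
\end{equation}
Then $R_j$ is a $2^j\times M$ matrix of integer polynomials of degree at most $d_j$. In particular, $R_{\ell+1}$ is constant. (The shift by $2$ is needed only in the second stage.) To a Hermitian $M\times M$ matrix $H$, we associate the polynomials
\[
P_j(w):=R_j(w)HR_j(w)^\top,\qquad
s_j(w):=\Tr\big[R_j(w)HR_j(-w)^\top\big],\qquad
D_j(w):=s_j(w)-s_j(-w).
\]
Here $P_0$ is a real polynomial of degree at most $2d$. For real $w$ we have $s_j(-w)=\overline{s_j(w)}$, so $D_j$ is an odd polynomial of degree at most $2d_j-1$ with purely imaginary coefficients. Our functionals are the coefficients of $P_0,D_0,\ldots,D_\ell$, and \eqref{eq.count} counts them.

For real $t$, put $U_j(t):=R_j(it)HR_j(it)^*$. This is a matrix polynomial in $t$ of degree at most $2d$, and
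\begin{equation}
\label{eq.traces}
\Tr U_j(t)-\Tr U_j(-t)=D_j(it).
\end{equation}
Since $R_j(-it)^*=R_j(it)^\top$, the splitting \eqref{eq.split} gives
\begin{equation}
\label{eq.block}
\begin{bmatrix}U_j(t)&P_j(it)\\P_j(it)^*&U_j(-t)\end{bmatrix}
=\begin{bmatrix}R_j(it)\\R_j(-it)\end{bmatrix}H\begin{bmatrix}R_j(it)\\R_j(-it)\end{bmatrix}^*
=L_tP_{j+1}(-t^2-2)L_t^*,
\qquad
L_t:=\begin{bmatrix}I&itI\\I&-itI\end{bmatrix}.
\end{equation}
Finally, let $T:=\{1,\ldots,2d+1\}$ and
\[
\tau_j(H):=\sum_{t\in T}\big(\Tr U_j(t)+\Tr U_j(-t)\big)=\Tr[G_jH],
\qquad
G_j:=\sum_{t\in T\cup(-T)}R_j(it)^*R_j(it).
\]

As an example, take $M=4$. Then
\[
R_1(w)=\begin{bmatrix}1&0&w+2&0\\0&1&0&w+2\end{bmatrix},
\]
and $R_2$ is an invertible $4\times4$ matrix. Suppose $H$ is nearly positive and satisfies the $7+3+1=11$ equations $P_0=D_0=D_1=0$. For $j=0$, the matrix \eqref{eq.block} is block diagonal with blocks of equal trace, and so $\tau_0(H)\geq0$. If $\tau_0(H)=0$, then $U_0$ vanishes at $t$ or at $-t$ for each $t\in T$. This forces $U_0=0$, and then $P_1=0$ by \eqref{eq.block}. The argument now repeats with $j=1$: either $\tau_1(H)>0$, or else $P_2=0$ and $H=0$.

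Thus, minimizing $\tau_0$ and then $\tau_1$ recovers the signal. To merge the objectives into one, we make the argument quantitative. Define
\[
w_0(z):=z,\qquad w_{j+1}(z):=w_j(z)^2-2,
\]
so that $w_j(2\cos\theta)=2\cos(2^j\theta)$.

\begin{lemma}
\label{lem.sizes}
\textup{(a)} Let $F$ be a polynomial of degree at most $m\leq2d$. Let $u_0,\ldots,u_m\in\C$ have modulus at most $5M^2$ and pairwise distances at least $1/(4M^2)$. Then $\max_k\|F(u_k)\|\lesssim\|F\|\lesssim\max_k\|F(u_k)\|$.

\textup{(b)} We have $\|R_j\|\lesssim1$ for $j\leq\ell+1$, and there is a real matrix $E$ with $ER_{\ell+1}=I$ and $\|E\|\lesssim1$.
\end{lemma}

\begin{proof}
Part (a) follows from the triangle inequality and Lagrange's interpolation formula.

For (b), the passage from $R_j$ to $R_{j+1}$ replaces $w^2$ by $w+2$, which multiplies the largest norm of an entry by at most $3^{d_j/2}$. Hence every entry of every $R_j$ has norm at most $3^d$. Next, put $e_0:=1$, and let the column $e_{j+1}(z)$ consist of $e_j(z)$ followed by $w_j(z)e_j(z)$. By \eqref{eq.split} and induction, $R_0(z)=e_j(z)^\top R_j(w_j(z))$. For $m=0,\ldots,d$, let the $m$th row of $E$ be the coefficient of $z^m$ in $e_{\ell+1}(z)^\top$. Comparing coefficients gives $ER_{\ell+1}=I$. Another induction gives $\|w_j\|+1\leq2^{2^j}$, so the entries of $e_{\ell+1}$ have norm at most $4^d$.
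\end{proof}

\begin{lemma}
\label{lem.step}
If $H$ is nearly positive and $0\leq j\leq\ell$, then
\[
\|P_{j+1}\|\leq K\tau_j(H)+K^2\big(\|P_j\|+\|D_j\|\big).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon:=\max_{t\in T}\big(\|P_j(it)\|+|D_j(it)|\big)$, so that $\varepsilon\lesssim\|P_j\|+\|D_j\|$.

Fix $t\in T$. We claim that $U_j(\sigma_tt)+\varepsilon I\succeq0$ for some sign $\sigma_t$. Otherwise, there are unit vectors $u$ and $v$ with $u^*U_j(t)u<-\varepsilon$ and $v^*U_j(-t)v<-\varepsilon$. Since $|u^*P_j(it)v|\leq\varepsilon$, the matrix \eqref{eq.block} is then negative definite on the span of $(u,0)$ and $(0,v)$. This is impossible because that matrix is nearly positive.

The norm of a positive semidefinite matrix is at most its trace. Together with \eqref{eq.traces}, this gives
\[
\|U_j(\sigma_tt)\|
\leq\Tr U_j(\sigma_tt)+2^{j+1}\varepsilon
\leq\tfrac12\big(\Tr U_j(t)+\Tr U_j(-t)\big)+\big(2^{j+1}+\tfrac12\big)\varepsilon.
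\]
Summing over $T$ and using $2^j\leq d$, we obtain
\[
2\sum_{t\in T}\|U_j(\sigma_tt)\|+\varepsilon\leq\tau_j(H)+9M^2\varepsilon=:\beta.
\]
In particular, $\beta\geq0$. The $2d+1$ numbers $\sigma_tt$ are distinct integers, so $\|U_j\|\lesssim\beta$ by Lemma~\ref{lem.sizes}(a). Consequently, all four blocks on the left of \eqref{eq.block} have norm $\lesssim\beta$ for $t\in T$. The singular values of $L_t$ are $\sqrt2$ and $\sqrt2\,t$, and so $\|P_{j+1}(-t^2-2)\|\lesssim\beta$ for $t\in T$. A second interpolation gives $\|P_{j+1}\|\leq K\beta$. The result follows since $9M^2\varepsilon\leq K(\|P_j\|+\|D_j\|)$.
\end{proof}

The lemma bounds $\|P_{j+1}\|$ using $\tau_j(H)$ itself, with no absolute value. We can therefore chain these bounds and still have a linear objective. Put
\[
G:=\sum_{j=0}^\ell K^{2(\ell-j)+2}G_j,\qquad\Lambda:=K^{2\ell+3}.
\]
Since $\sum_j\|G_j\|\lesssim1$, we have $\|G\|\leq\Lambda$.

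\begin{theorem}
\label{thm.ideal}
Every nearly positive $H$ satisfies
\[
\|H\|\leq\Tr[GH]+\Lambda\Big(\|P_0\|+\sum_{j=0}^\ell\|D_j\|\Big).
\]
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem.step} for $j=\ell,\ell-1,\ldots,0$ gives
\[
\|P_{\ell+1}\|\leq\sum_{j=0}^\ell K^{2(\ell-j)+1}\tau_j(H)+K^{2\ell+2}\Big(\|P_0\|+\sum_{j=0}^\ell\|D_j\|\Big).
\]
By Lemma~\ref{lem.sizes}(b), we have $H=EP_{\ell+1}E^\top$, and so $\|H\|\leq K\|P_{\ell+1}\|$.
\end{proof}

We turn to the second stage. For real $z$, the value $P_0(z)=R_0(z)HR_0(z)^*$ is already an intensity measurement. The values of $D_j$ are not. We will obtain them by measuring with slightly perturbed copies of the rows $R_0(z)$, and summing the resulting changes over the fibers
\[
F_j(u):=\{z\in\C:w_j(z)=u\}.
\]
Define columns $\gamma_j(z)$ of length $2^j$ by
\[
\gamma_0(z):=1,\qquad
\gamma_{j+1}(z):=\frac12\begin{bmatrix}\gamma_j(z)\\\gamma_j(z)/w_j(z)\end{bmatrix}.
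\]

\begin{lemma}
\label{lem.fiber}
Let $u\in(-2,2)$. Then $F_j(u)$ consists of $2^j$ points of $(-2,2)$, the column $\gamma_j$ is defined at each of them, and
\[
R_j(u)=\sum_{z\in F_j(u)}\gamma_j(z)R_0(z).
\]
Moreover, for each $m<j$, the set $F_j(u)$ is a disjoint union of sets $F_m(v)\sqcup F_m(-v)$ with $v\in(0,2)$.
\end{lemma}

\begin{proof}
The case $j=0$ is immediate. Put $v:=\sqrt{u+2}\in(0,2)$. Then $F_{j+1}(u)=F_j(v)\sqcup F_j(-v)$, and \eqref{eq.split} gives
\[
R_j'(u)=\frac{R_j(v)+R_j(-v)}{2},\qquad R_j''(u)=\frac{R_j(v)-R_j(-v)}{2v}.
\]
All claims follow by induction.
\end{proof}

The roots of $w_k$ form the set
\[
Z_k:=F_k(0)=\Big\{2\cos\tfrac{(2a+1)\pi}{2^{k+1}}:0\leq a<2^k\Big\},
\]
whose largest member we call $z_k$. The sets $Z_0,\ldots,Z_{\ell+1}$ are disjoint. Their points are at least $1/(4M^2)$ apart, because $|\cos\theta-\cos\theta'|\geq2(\theta-\theta')^2/\pi^2$ on $[0,\pi]$. The points of $Z_1,\ldots,Z_{\ell+1}$ have modulus at least $2\sin(\pi/2^{\ell+2})\geq1/M$.

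Write $2d+1=\sum_{k\in J}2^k$ in binary, so that $|J|=\alpha(d)+1$ and $\max J=\ell+1$. Our sampling set is $Z:=\bigcup_{k\in J}Z_k$, which has $2d+1$ points. For $k\in J$, $z\in Z_k$ and $0\leq j\leq\ell+1$, define the row
\[
\psi_j(z):=\begin{cases}
i\,\gamma_j(z)^\top R_j(-w_j(z))&\text{if }j<k,\\[2pt]
\frac{1}{2\Lambda}\gamma_{\ell+1}(z)^\top E^\top G&\text{if }j=k=\ell+1,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
For $m<k$ we have $w_m(z)\in Z_{k-m}$, and so $|w_m(z)|\geq1/M$. It follows that $\|\psi_j(z)\|\lesssim1$. The perturbed rows are
\begin{equation}
\label{eq.rho}
\rho(z):=R_0(z)+\sum_{j=0}^{\ell+1}\delta_j\psi_j(z),
\qquad
\delta_j:=\delta^{\ell+2+j},
\qquad
\delta:=\frac{1}{4K\Lambda}.
\end{equation}
Let $r_1,\ldots,r_N$ list the rows $R_0(z)$ for $z\in Z$, together with the rows $\rho(z)$ for $z\in Z\setminus\{z_k:k\in J\}$. Then
\[
N=2(2d+1)-|J|=4M-3-\alpha(M-1).
\]
One of the omitted rows, $r_0:=\rho(z_{\ell+1})$, will supply the objective. Write $\B(H):=\{r_nHr_n^*\}_{n=1}^N$.

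\begin{lemma}
\label{lem.imitate}
Every Hermitian $H$ satisfies
\begin{align}
\label{eq.data}
\|P_0\|+\sum_{j=0}^\ell\|D_j\|&\leq K\delta_\ell^{-1}\|\B(H)\|_1+K\delta\|H\|,\\
\label{eq.objective}
\Lambda^{-1}\Tr[GH]&\leq\delta_{\ell+1}^{-1}\big(r_0Hr_0^*+\|\B(H)\|_1\big)+K\delta\|H\|.
\end{align}
\end{lemma}

\begin{proof}
For $z\in Z$, expand
\[
\Delta(z):=\rho(z)H\rho(z)^*-R_0(z)HR_0(z)^*=\sum_{j=0}^{\ell+1}\delta_jf_j(z)+q(z),
\]
where $f_j(z):=2\operatorname{Re}\big(\psi_j(z)HR_0(z)^\top\big)$ and $q(z)$ is quadratic in the perturbation. We have
\begin{equation}
\label{eq.errors}
|f_j(z)|\lesssim\|H\|,\qquad|q(z)|\lesssim\delta_0^2\|H\|=\delta\,\delta_{\ell+1}\|H\|.
\end{equation}

Take $k\in J$, $j\leq k$ and $u\in Z_{k-j}$, so that $F_j(u)\subseteq Z_k$. If $j<k$, then Lemma~\ref{lem.fiber} gives
\begin{equation}
\label{eq.flow}
\sum_{z\in F_j(u)}f_j(z)
=2\operatorname{Re}\big(i\Tr[R_j(-u)HR_j(u)^\top]\big)
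=2\operatorname{Im}s_j(u)
=-iD_j(u).
\end{equation}
Since each $D_m$ is odd, \eqref{eq.flow} and the last claim of Lemma~\ref{lem.fiber} show that the larger perturbations cancel:
\begin{equation}
\label{eq.cancel}
\sum_{z\in F_j(u)}f_m(z)=0\qquad\text{whenever }m<j\leq k.
\end{equation}

Suppose now that $j<k$ and $u<0$. Since $w_j(z_k)=2\cos(\pi/2^{k+1-j})>0$, the fiber $F_j(u)$ avoids $z_k$. Thus $\big|\sum_{z\in F_j(u)}\Delta(z)\big|\leq\|\B(H)\|_1$. By \eqref{eq.errors}--\eqref{eq.cancel}, this sum differs from $-i\delta_jD_j(u)$ by $\lesssim\delta\,\delta_j\|H\|$. Therefore
\[
|D_j(u)|\lesssim\delta_\ell^{-1}\|\B(H)\|_1+\delta\|H\|,
\]
and by oddness the same bound holds for $u>0$. For fixed $j\leq\ell$, we have now bounded $D_j$ at
\[
\sum_{k\in J,\,k>j}2^{k-j}=2\Big\lfloor\frac{2d+1}{2^{j+1}}\Big\rfloor=2d_j
\]
distinct points, while its degree is at most $2d_j-1$. Also, the values of $P_0$ at the $2d+1$ points of $Z$ are entries of $\B(H)$. Lemma~\ref{lem.sizes}(a) then yields \eqref{eq.data}.

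For \eqref{eq.objective}, we sum over $Z_{\ell+1}=F_{\ell+1}(0)$. By Lemma~\ref{lem.fiber},
\[
\sum_{z\in Z_{\ell+1}}f_{\ell+1}(z)=\Lambda^{-1}\operatorname{Re}\Tr\big[GH(ER_{\ell+1})^\top\big]=\Lambda^{-1}\Tr[GH].
\]
The other $f_m$ cancel by \eqref{eq.cancel}, and so
\[
\delta_{\ell+1}\Lambda^{-1}\Tr[GH]+\sum_{z\in Z_{\ell+1}}q(z)
=\sum_{z\in Z_{\ell+1}}\Delta(z)
\leq r_0Hr_0^*+\|\B(H)\|_1.
\]
The bound on $q$ in \eqref{eq.errors} completes the proof.
\end{proof}

A change of coordinates now turns the objective into the trace. Put
\begin{equation}
\label{eq.phi}
S:=\sum_{n=0}^Nr_n^*r_n,\qquad\varphi_n:=S^{-1/2}r_n^*\quad(n=0,\ldots,N).
\end{equation}
The eigenvalues of $S$ lie in $[1/K,K]$. Indeed, $\|r_n\|\lesssim1$ for each $n$, and $\|x\|^2\lesssim\sum_{z\in Z}|R_0(z)x|^2\leq x^*Sx$ by Lemma~\ref{lem.sizes}(a). By construction, $\sum_{n=0}^N\varphi_n\varphi_n^*=I$.

\begin{theorem}
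\label{thm.main}
Let $M\geq2$ and $N=4M-3-\alpha(M-1)$, and let $\A$ be the measurement map of the ensemble $\{\varphi_n\}_{n=1}^N$ in \eqref{eq.phi}. Then every Hermitian $H$ with at most one negative eigenvalue satisfies
\begin{equation}
\label{eq.main}
\|H\|\leq\kappa\big(\Tr H+3\|\A(H)\|_1\big),
\qquad
\kappa:=\delta^{-(2\ell+4)}=2^{O(M\log^3M)}.
\end{equation}
\end{theorem}

\begin{proof}
The matrix $H':=S^{-1/2}HS^{-1/2}$ is nearly positive, with $\B(H')=\A(H)$ and $r_0H'r_0^*=\varphi_0^*H\varphi_0$. Apply Theorem~\ref{thm.ideal} and Lemma~\ref{lem.imitate} to $H'$. Since $\delta_\ell^{-1}=\delta\,\delta_{\ell+1}^{-1}$, we get
\[
\|H'\|\leq\Lambda\delta_{\ell+1}^{-1}\big(\varphi_0^*H\varphi_0+(1+K\delta)\|\A(H)\|_1\big)+2K\Lambda\delta\|H'\|.
\]
Here $K\delta\leq1$ and $2K\Lambda\delta=\frac12$. Moreover, $\Tr H=\sum_{n=0}^N\varphi_n^*H\varphi_n$, and so $\varphi_0^*H\varphi_0\leq\Tr H+\|\A(H)\|_1$. Hence
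\[
\|H\|\leq K\|H'\|\leq2K\Lambda\delta_{\ell+1}^{-1}\big(\Tr H+3\|\A(H)\|_1\big).
\]
The expression in parentheses is therefore nonnegative, and $2K\Lambda\delta_{\ell+1}^{-1}\leq\kappa$. Finally, $\kappa=(4K^{2\ell+4})^{2\ell+4}$ has the stated size.
\end{proof}

To accommodate noisy data $b\in\R^N$, we move the constraint of \eqref{eq.PL} into the objective:
\[
\mathcal{E}_b(X):=\Tr X+3\|\A(X)-b\|_1.
\]
Minimizing $\mathcal{E}_b$ over $X\succeq0$ is a semidefinite program that requires no knowledge of the noise level.

\begin{corollary}
\label{cor.recovery}
For the ensemble of Theorem~\ref{thm.main} and every $x\in\C^M$, the following hold.
\begin{itemize}
\item[\textup{(a)}] The matrix $xx^*$ is the unique minimizer of \eqref{eq.PL} with $b=\A(xx^*)$.
\item[\textup{(b)}] The matrix $xx^*$ is the only $X\succeq0$ with $\varphi_n^*X\varphi_n=|\langle x,\varphi_n\rangle|^2$ for $n=0,\ldots,N$.
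\item[\textup{(c)}] Let $b=\A(xx^*)+e$, with $e\in\R^N$ arbitrary. If $\hat X\succeq0$ and $\mathcal{E}_b(\hat X)\leq\min_{X\succeq0}\mathcal{E}_b(X)+\eta$, then
\[
\|\hat X-xx^*\|\leq\kappa\big(6\|e\|_1+\eta\big).
\]
\end{itemize}
\end{corollary}

\begin{proof}
If $X$ is feasible and $\Tr X\leq\|x\|^2$, then \eqref{eq.main} with $H=X-xx^*$ gives $H=0$. This proves (a). The equations in (b) sum to $\Tr X=\|x\|^2$, so (b) follows from (a). For (c), put $H:=\hat X-xx^*$. The triangle inequality gives
\[
\Tr H+3\|\A(H)\|_1\leq\mathcal{E}_b(\hat X)-\mathcal{E}_b(xx^*)+6\|e\|_1\leq\eta+6\|e\|_1,
\]
and \eqref{eq.main} applies.
\end{proof}

The steps of this section are collected below.

\medskip
\noindent\textbf{The ensemble}
\begin{itemize}
\item For each binary digit $2^k$ of $2M-1$, take the nodes $Z_k$.
\item At each node, take the row $R_0(z)$ and its perturbation $\rho(z)$ from \eqref{eq.rho}.
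\item Discard every $\rho(z_k)$, keeping $r_0=\rho(z_{\ell+1})$ aside, and normalize as in \eqref{eq.phi}.
\end{itemize}

\noindent\textbf{The reconstruction}
\begin{itemize}
\item Find $\hat X\succeq0$ minimizing $\Tr X+3\|\A(X)-b\|_1$.
\item Return a leading eigenvector of $\hat X$, with squared norm equal to its eigenvalue.
\end{itemize}

\section{Minimality}

Call an ensemble \textit{positively injective} if, for every $x$, the only $X\succeq0$ with $\A(X)=\A(xx^*)$ is $xx^*$. Equivalently, the kernel of $\A$ contains no nonzero nearly positive matrix. In quantum tomography, this says that each pure state is determined among all states~\cite{Chen}. Let $N_{\mathrm{inj}}(M)$, $N_{\mathrm{PL}}(M)$ and $N_+(M)$ be the smallest sizes of injective, PhaseLift-exact and positively injective ensembles in $\C^M$. Corollary~\ref{cor.recovery} gives
\begin{equation}
\label{eq.upper}
N_{\mathrm{inj}}(M)\leq N_{\mathrm{PL}}(M)\leq4M-3-\alpha(M-1),
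\qquad
N_+(M)\leq4M-2-\alpha(M-1).
\end{equation}
For lower bounds, we follow~\cite{HMW} in using the classical nonembedding theorems for projective space.

\begin{theorem}[{\cite{AH,Mayer}; see~\cite[Theorem~6]{HMW}}]
\label{thm.nonembed}
Let $d\geq1$. Put $\epsilon(d):=1$ if $d$ is even and $\alpha(d)\equiv2\bmod4$, put $\epsilon(d):=2$ if $d$ is even and $\alpha(d)\equiv3\bmod4$, and put $\epsilon(d):=0$ otherwise. Then $\CP^d$ has no smooth embedding in $\R^{4d-2\alpha(d)+\epsilon(d)}$.
\end{theorem}

Part (a) of the next lemma is from~\cite{HMW}. We repeat its proof because part (b) builds on it.

\begin{lemma}
\label{lem.embed}
Let $\Phi$ be an ensemble of $N$ vectors in $\C^M$, and let $d=M-1$.
\begin{itemize}
\item[\textup{(a)}] If $\Phi$ is injective, then $\CP^d$ embeds smoothly in $\R^{N-1}$.
\item[\textup{(b)}] If $\Phi$ is positively injective and $M\geq3$, then $\CP^d$ embeds smoothly in $\R^{N-2}$.
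\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma(X)$ be the sum of the entries of $\A(X)$. Injectivity gives $\sigma(xx^*)>0$ for $x\neq0$, so $\mathcal{P}:=\{xx^*:\sigma(xx^*)=1\}$ is diffeomorphic to $\CP^d$. A tangent vector to $\mathcal{P}$ at $xx^*$ has the form
\[
W=xv^*+vx^*=\tfrac12(x+v)(x+v)^*-\tfrac12(x-v)(x-v)^*,
\]
so $\A(W)=0$ forces $W=0$. Thus $\A$ is an injective immersion of the compact manifold $\mathcal{P}$ into the affine hyperplane of vectors with sum $1$. This proves (a).

Now suppose $\Phi$ is positively injective. Fix any $C\succeq0$ of rank at least two with $\sigma(C)=1$, and put $g(X):=\A(C-X)$ for $X\in\mathcal{P}$. We claim that
\begin{equation}
\label{eq.transverse}
g(X)\notin\A(T_X\mathcal{P})\qquad\text{for every }X\in\mathcal{P}.
\end{equation}
Indeed, suppose $X=xx^*$ and $\A(C-X-W)=0$ for a tangent vector $W$. As a form on $x^\perp$, the matrix $C-X-W$ agrees with $C$, so it is positive semidefinite and nonzero there. It is therefore a nonzero nearly positive member of the kernel, which is impossible.

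By \eqref{eq.transverse} and part (a), the map $g/\|g\|$ is a well-defined immersion of $\mathcal{P}$ into the unit sphere $S^{N-2}$ of the hyperplane of vectors with sum $0$. To see that it is injective, suppose $g(X)=\lambda g(Y)$ with $0<\lambda\leq1$. Then $\A(X)=\A(\lambda Y+(1-\lambda)C)$, and so $X=\lambda Y+(1-\lambda)C$. Comparing ranks gives $\lambda=1$ and $X=Y$. Finally, $\CP^d$ is not a sphere for $d\geq2$, so the image misses a point. Stereographic projection from that point gives (b).
\end{proof}

\begin{theorem}
\label{thm.minimal}
Suppose $M=4$, or $M\geq3$ is odd with $\alpha(M-1)\leq3$. Then
\[
N_{\mathrm{inj}}(M)=N_{\mathrm{PL}}(M)=4M-3-\alpha(M-1),
\qquad
N_+(M)=4M-2-\alpha(M-1).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm.nonembed} and Lemma~\ref{lem.embed} give
\begin{equation}
\label{eq.lower}
N_{\mathrm{inj}}(M)\geq4d+2-2\alpha(d)+\epsilon(d),
\qquad
N_+(M)\geq4d+3-2\alpha(d)+\epsilon(d),
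\end{equation}
the first for all $M\geq2$ and the second for all $M\geq3$. If $d$ is even and $\alpha(d)\leq3$, then $\epsilon(d)=\alpha(d)-1$, and these bounds match \eqref{eq.upper}.

For $M=4$, Huang and Kim~\cite{HK} proved that $N_{\mathrm{inj}}(4)=11$. We adapt their Pontryagin class argument to show that $N_+(4)\geq12$. Suppose $11$ vectors are positively injective, with $\varphi_1\neq0$. Then $\A$ embeds $\mathcal{P}\cong\CP^3$ in a copy of $\R^{10}$, with normal bundle $\nu$ of rank $4$. Consider $\mathcal{Y}:=\{xx^*\in\mathcal{P}:x\perp\varphi_1\}\cong\CP^2$. For $X\in\mathcal{Y}$, the first coordinate vanishes on $\A(T_X\mathcal{P})$, and so it defines a surjection of $\nu|_\mathcal{Y}$ onto the trivial line bundle.

In the proof of Lemma~\ref{lem.embed}, choose $C$ with range $\varphi_1^\perp$. By \eqref{eq.transverse}, the map $g$ gives a nowhere-zero section of the kernel of this surjection. Hence $\nu|_\mathcal{Y}\cong\R^2\oplus\xi$ for a plane bundle $\xi$, which is orientable since $\CP^2$ is simply connected. Let $h$ generate $H^2(\CP^2;\mathbb{Z})$. Then $p_1(\nu|_\mathcal{Y})=e(\xi)^2$ is a nonnegative multiple of $h^2$. But $p_1(\nu|_\mathcal{Y})=-p_1(T\CP^3)|_\mathcal{Y}=-4h^2$, a contradiction.
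\end{proof}

The theorem covers every odd $M$ from $3$ to $29$, along with infinitely many larger dimensions. For arbitrary $M$, the bounds \eqref{eq.upper} and \eqref{eq.lower} still give
\[
0\leq N_{\mathrm{PL}}(M)-N_{\mathrm{inj}}(M)\leq\alpha(M-1)-1.
\]
They also show that $N_{\mathrm{PL}}(M)=4M-4$ if and only if $M-1$ is a power of two.

\section{The computational cost of recovery}

Small ensembles can make phase retrieval hard: it is NP-hard for real full spark ensembles of size $M+1$~\cite{FMNW}. A semidefinite formulation does not by itself rule out such behavior, since the required precision could be too high. In our case, the bound on $\kappa$ shows that polynomially many bits suffice.

\begin{theorem}
\label{thm.poly}
In time polynomial in $M$, one can compute $N=4M-3-\alpha(M-1)$ vectors in $\mathbb{Q}[i]^M$, with entries of bit-length $O(M\log^3M)$, that form a PhaseLift-exact ensemble. Given rational $b\in\R^N$ and rational $\eta\in(0,1)$, a deterministic algorithm running in time polynomial in $M$ and the bit-lengths of $b$ and $\eta$ returns $\hat X\succeq0$ such that
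\[
\|\hat X-xx^*\|\leq12\kappa\|b-\tilde\A(xx^*)\|_1+\eta\qquad\text{for every }x\in\C^M,
\]
where $\tilde\A$ is the measurement map of this ensemble.
\end{theorem}

\begin{proof}
The vectors in \eqref{eq.phi} have norm at most $1$. Replace each by a dyadic approximation within distance $1/(18N\kappa)$. This changes each $\varphi_n^*H\varphi_n$ by at most $\|H\|/(6N\kappa)$, and so
\[
\|\A(H)\|_1\leq\|\tilde\A(H)\|_1+\frac{\|H\|}{6\kappa}.
\]
Hence \eqref{eq.main} holds for $\tilde\A$ with $2\kappa$ in place of $\kappa$. So do parts (a) and (c) of Corollary~\ref{cor.recovery}, whose proofs use nothing else.

These approximations can be computed in polynomial time. The rows $r_n$ are built from integer polynomials of polynomial size, cosines of rational multiples of $\pi$, reciprocals of numbers of modulus at least $1/M$, and rational constants of polynomial bit-length. Since the eigenvalues of $S$ lie in $[1/K,K]$, forming $S^{-1/2}$ loses only polynomially many bits.

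For recovery, define $\mathcal{E}_b$ using $\tilde\A$. Since $\mathcal{E}_b(0)=3\|b\|_1$, its minimum over $X\succeq0$ is attained in
\[
\{X\succeq0:\Tr X\leq3\|b\|_1+1\}.
\]
This bounded convex set contains the ball of radius $1/(2M)$ about $I/(2M)$, and it has a polynomial-time membership test. The function $\mathcal{E}_b$ is convex, computable in polynomial time, and Lipschitz with constant $O(M)$. The ellipsoid method~\cite[Chapter~4]{GLS} therefore minimizes it to within $\eta/(2\kappa)$ in polynomial time; adding a small multiple of $I$ to a sufficiently accurate output ensures exact positivity. Corollary~\ref{cor.recovery}(c) now gives the error bound.
\end{proof}

In particular, if the data are noiseless and $x$ has Gaussian integer entries, then taking $\eta<\frac12$ and rounding $\hat X$ returns $xx^*$ exactly. In general, the best rank-one approximation $\hat x\hat x^*$ of $\hat X$ satisfies $\|\hat x\hat x^*-xx^*\|\leq2\|\hat X-xx^*\|$.

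Two gaps remain. First, $\kappa$ is exponentially large, so our guarantee is informative only for very accurate data, and we do not know whether an ensemble of this size can have a polynomial constant. Second, the bounds \eqref{eq.upper} and \eqref{eq.lower} do not meet in general, which leaves the following question: Is $N_{\mathrm{PL}}(M)=N_{\mathrm{inj}}(M)$ for every $M$?

\end{document}
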